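# A short proof of the tail bound for the spectrally truncated normalized MMD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacroix, Michel, Picard and Rivoirard proved a finite-sample exponential bound on the null distribution of the spectrally truncated normalized maximum mean discrepancy (MMD). Their proof combines several concentration inequalities with eigenvector perturbation theory. We give a short, self-contained proof that never compares an empirical operator with its population counterpart. Two determinants bound the statistic in terms of its analogue for the pooled covariance. Given the pooled sample, that analogue is the squared length of a fixed projection of the vector of group labels. The resulting bound needs no spectral or boundedness assumption. It implies the original theorem with the same threshold and with failure probability $2Te^{-\delta}$ in place of $9Te^{-\delta}$.

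## 1. Introduction

### 1.1 The theorem

Let $k$ be a positive definite kernel with separable real reproducing kernel Hilbert space $\mathcal H$ and measurable feature map $\phi(z)=k(z,\cdot)$. Write $h^{\otimes2}$ for the operator $f\mapsto\langle h,f\rangle h$.

Given samples $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$, put $N=2n$. Let $\hat\mu_X$ and $\hat\mu_Y$ be the averages of the $\phi(X_i)$ and of the $\phi(Y_i)$. The within-group covariance is

$$
\hat\Sigma=\frac1N\Big(\sum_i(\phi(X_i)-\hat\mu_X)^{\otimes2}+\sum_i(\phi(Y_i)-\hat\mu_Y)^{\otimes2}\Big).
$$

Fix an integer $T\ge1$. Let $A$ be a positive semidefinite operator of finite rank, with positive eigenvalues $\alpha_1\ge\alpha_2\ge\cdots$ and orthonormal eigenvectors $e_1,e_2,\dots$. Set

$$
q_T(A,u)=\sum_{t\le\min(T,\operatorname{rank}A)}\frac{\langle e_t,u\rangle^2}{\alpha_t}.
$$

If eigenvalues are tied, the eigenvectors may be chosen by any measurable rule. The spectrally truncated normalized MMD is

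$$
\hat D_T^2=\frac n2\,q_T(\hat\Sigma,\hat\mu_X-\hat\mu_Y).
$$

Under the null hypothesis, all $N$ observations are independent with a common law. When $M=\sup_z k(z,z)$ is finite, let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the covariance operator $\Sigma$ of $\phi(X_1)$. Following [1], define

$$
\Delta_1=\tfrac12(\lambda_1-\lambda_2),\qquad
\Delta_t=\tfrac12\min(\lambda_t-\lambda_{t+1},\,\lambda_{t-1}-\lambda_t)\quad(1<t<T),
$$

and, if $T\ge2$, $\Delta_T=\tfrac12\min(\lambda_T,\lambda_{T-1}-\lambda_T)$. For $\delta>0$ put $r=4M\sqrt{\delta/n}$ and

$$
\begin{aligned}
K_{1,t}&=\Big(1+2\,\frac{n-1}{n}\Big)r
+\frac{24M^2}{\Delta_t}\bigg[\frac{\sqrt2\,(1+\sqrt{2\delta})}{n}+\frac4{\sqrt n}\Big(\frac{n-1}n\Big)^2\bigg]\Big(1+\sqrt{\frac\delta2}\Big)
+\frac{2M}{n}(2+\sqrt\delta)^2,\\
K_2&=\frac{12M^{3/2}}{\sqrt{2n}}(1+\sqrt{2\delta})\Big(1+\sqrt{\frac\delta2}\Big),\\
\mathcal Q&=2T\Big(\max_{t\le T}\frac{\lambda_t-r}{\lambda_t-K_{1,t}}\Big)
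\Big(\sqrt\delta+\frac{K_2}{\min_{t\le T}\Delta_t\sqrt{\lambda_t-r}}\Big)^2 .
\end{aligned}
$$

**Theorem 1** (Lacroix, Michel, Picard and Rivoirard [1, Theorem 1]). *Assume the null hypothesis, that $M<\infty$, and that the eigenvalues of $\Sigma$ are simple. Suppose that*

$$
\frac{12M}{\sqrt n}\Big(1+\sqrt{\frac\delta2}\Big)<\min_{t\le T}\Delta_t \tag{SP1}
$$

*and*

$$
\lambda_t>K_{1,t}\quad\text{for all }t\le T. \tag{SP2}
$$

*Then $\mathbb P(\hat D_T^2>\mathcal Q)\le9Te^{-\delta}$.*

### 1.2 What is new

We deduce Theorem 1 from the following distribution-free bound.

**Theorem 2.** *Let $c=1-N^{-1/2}$. If the $N$ observations are exchangeable, then for every kernel, every $T\ge1$ and every $x>0$,*

$$
\mathbb P(\hat D_T^2>x)\le 2T\exp\Big(-\frac{c^2}{2T}\cdot\frac{x}{1+x/N}\Big).
$$

Sections 2 and 3 prove Theorem 2. They use only the min–max principle, the determinant of a rank-one update, and the inequalities of Jensen and Markov. Section 4 obtains Theorem 1 by substituting $x=\mathcal Q$.

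Section 5 is not needed for either theorem. It improves the order of the threshold from $T\delta$ to $T+\delta$. It also allows unequal sample sizes, which [1] leaves to future work.

### 1.3 Previous work and credit

Covariance-normalized kernel tests go back to Harchaoui, Bach and Moulines [2]. Asymptotic theory for truncated statistics is developed in [3].

The only previous proof of Theorem 1 that I know is the one in [1]. It replaces each empirical eigenvector by the population eigenvector, controls the errors on five families of events, and then applies Hoeffding's inequality to a self-normalized sum. Controlling the errors takes four applications of McDiarmid's inequality, deviation bounds for the MMD and the empirical covariance, the Hoffman–Wielandt inequality, and an eigenprojector perturbation theorem [4]. The proof below makes no such replacement, so none of these tools is needed.

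Several ideas used here are known.

- Passing to the pooled covariance is classical for the *untruncated* Hotelling statistic, as in the permutation test of Wald and Wolfowitz [5]. Läuter, Glimm and Kropf [6] obtain exact tests by computing scores, such as principal components, from the pooled covariance in the first place.
- Bounding Hotelling's statistic through a projection of random signs goes back to Eaton and Efron [7]; see also Pinelis [8].
- The coupling in Lemma 4 is that of Tolstikhin, Zhivotovskiy and Blanchard [9, §5.2]. Sharper constants in that lemma follow, with longer proofs, from Barber [10] and from Lee and Kim [11].

The obstacle to using these ideas for $\hat D_T^2$ is that its truncation subspace depends on the group labels. Lemma 3 removes this obstacle and is the new step. Its ingredients are classical, but I have not seen it stated.

## 2. Two lemmas

Without truncation, and for invertible $A$, the Sherman–Morrison formula gives equality in the next lemma. After truncation, the inequality that we need still holds.

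**Lemma 3.** *Let $A$ be positive semidefinite of finite rank and let $S=A+u^{\otimes2}$. Put $a=q_T(A,u)$ and $b=q_T(S,u)$, for any choices of eigenvectors. Then*

$$
\frac a{1+a}\le b.
$$

*Proof.* The case $A=0$ is trivial. If $\operatorname{rank}A<T$, lowering $T$ to $\operatorname{rank}A$ leaves $a$ unchanged and does not increase $b$. So assume that $A$, and hence $S$, has rank at least $T$.

For $C\in\{A,S\}$, let $p(C)>0$ be the product of the $T$ largest eigenvalues of $C$. For a $T$-dimensional subspace $V$ with orthonormal basis $(h_t)$, let $C_V$ be the positive semidefinite matrix $(\langle h_s,Ch_t\rangle)_{s,t\le T}$. By the min–max principle, the $t$-th largest eigenvalue of $C_V$ is at most that of $C$. Hence $\det C_V\le p(C)$.

Let $V$ and $W$ be spanned by the $T$ leading eigenvectors of $A$ and of $S$, respectively. In these bases $A_V$ and $S_W$ are diagonal. The identity $\det(L\pm ww^\top)=(1\pm w^\top L^{-1}w)\det L$ therefore gives

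$$
(1+a)\,p(A)=\det S_V\le p(S),\qquad (1-b)\,p(S)=\det A_W\le p(A).
$$

Thus $1-b\le p(A)/p(S)\le1/(1+a)$. ∎

Call a vector in $\{-1,1\}^N$ *balanced* if its entries sum to zero.

**Lemma 4.** *Let $\sigma$ be a uniformly random balanced vector, and let $c=1-N^{-1/2}$. For every $w\in\mathbb R^N$,*

$$
\mathbb E\,e^{\langle w,\sigma\rangle}\le e^{\|w\|^2/(2c^2)}.
$$

*Proof.* Take independent uniform signs $\varepsilon_1,\dots,\varepsilon_N$, with sum $B$. Flip a uniformly chosen set of $|B|/2$ of the majority signs, and call the resulting balanced vector $\sigma$.

The law of $(\varepsilon,\sigma)$ is unchanged if both vectors are permuted in the same way, or if both are negated. These symmetries act transitively on pairs $(i,s)$ consisting of an index and a balanced vector. Hence $\sigma$ is uniform, and $\gamma=\mathbb E[\varepsilon_i\sigma_i\mid\sigma=s]$ depends on neither $i$ nor $s$. That is, $\mathbb E[\varepsilon\mid\sigma]=\gamma\sigma$. Since $\langle\varepsilon,\sigma\rangle=N-|B|$ and $\mathbb EB^2=N$,

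$$
\gamma=1-\frac{\mathbb E|B|}N\ge c.
$$

Jensen's inequality and $\cosh z\le e^{z^2/2}$ now give

$$
\mathbb E\,e^{\langle w,\sigma\rangle}\le\mathbb E\,e^{\langle w,\varepsilon\rangle/\gamma}=\prod_i\cosh(w_i/\gamma)\le e^{\|w\|^2/(2c^2)}.\qquad∎
$$

## 3. Proof of Theorem 2

By exchangeability, it suffices to prove the bound when the sample is a uniformly random ordering of fixed points $z_1,\dots,z_N$. Put $\sigma_i=1$ if the $i$-th point falls in the $X$-sample, and $\sigma_i=-1$ otherwise. Then $\sigma$ is a uniformly random balanced vector. Define

$$
\psi_i=\phi(z_i)-\frac1N\sum_j\phi(z_j),\qquad
S=\frac1N\sum_i\psi_i^{\otimes2},\qquad
u=\frac1N\sum_i\sigma_i\psi_i=\frac{\hat\mu_X-\hat\mu_Y}2 .
$$

The pooled covariance $S$ is not random. The averages of the $\psi_i$ over the two groups are $u$ and $-u$, so

$$
\hat\Sigma=\frac1N\sum_i(\psi_i-\sigma_iu)^{\otimes2}=S-u^{\otimes2},
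\qquad \hat D_T^2=N\,q_T(\hat\Sigma,u). \tag{1}
$$

Fix leading eigenvalues $s_t$ and orthonormal eigenvectors $g_t$ of $S$, for $t\le\min(T,\operatorname{rank}S)$. The vectors

$$
v_t=\Big(\frac{\langle g_t,\psi_i\rangle}{\sqrt{Ns_t}}\Big)_{i\le N}\in\mathbb R^N
$$

are not random. They are orthonormal, because $\langle v_t,v_{t'}\rangle=\langle g_t,Sg_{t'}\rangle/\sqrt{s_ts_{t'}}$. By (1) and Lemma 3,

$$
\frac{\hat D_T^2}{1+\hat D_T^2/N}\le N\,q_T(S,u)=\sum_t\langle v_t,\sigma\rangle^2. \tag{2}
$$

For $z>0$, Markov's inequality and Lemma 4 with $w=\pm c^2z\,v_t$ give

$$
\mathbb P(|\langle v_t,\sigma\rangle|>z)\le2e^{-c^2z^2/2}.
$$

If $\hat D_T^2>x$, then one of the at most $T$ squares in (2) exceeds $\dfrac{x}{T(1+x/N)}$. A union bound finishes the proof. ∎

## 4. Proof of Theorem 1

We only have to check that $\mathcal Q$ is large enough. By (SP1), every $\Delta_t$ is positive. By (SP2), $r<K_{1,t}<\lambda_t$ for all $t\le T$. Dropping the term in $K_2$ and keeping only $t=T$ in the maximum gives

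$$
\mathcal Q\ge2T\delta\,\frac{\lambda_T-r}{\lambda_T-K_{1,T}}.
$$

We have $T\lambda_T\le\operatorname{tr}\Sigma\le M$, and hence also $\Delta_T\le\lambda_T\le M$. The square bracket in the definition of $K_{1,T}$ is at least $1/\sqrt n$: use its first term if $n=1$ and its second if $n\ge2$. Therefore

$$
K_{1,T}-r\ge M\Big(\frac{24}{\sqrt n}+\frac{2\delta}n\Big).
$$

Since $0<\lambda_T-r\le M/T$, it follows that

$$
\frac{2T\delta}{\mathcal Q}\le1-\frac{K_{1,T}-r}{\lambda_T-r}\le1-\frac{24}{\sqrt n}-\frac{2T\delta}{n}.
$$

Add $2T\delta/N=T\delta/n$ to both sides and use $c^2\ge1-\sqrt{2/n}$. This gives

$$
2T\delta\Big(\frac1{\mathcal Q}+\frac1N\Big)\le c^2 .
$$

Theorem 2 with $x=\mathcal Q$ now yields

$$
\mathbb P(\hat D_T^2>\mathcal Q)\le2Te^{-\delta}\le9Te^{-\delta}.\qquad∎
$$

**Remark.** Simplicity of the eigenvalues was not used, and (SP1) served only to make the $\Delta_t$ positive. For $T\ge2$, the quantity $\Delta_T$ of [1] does not involve $\lambda_T-\lambda_{T+1}$, a gap on which perturbation bounds for the $T$-th eigenvector depend. Our proof does not need that gap, so it covers the theorem exactly as stated.

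## 5. A by-product: a chi-squared threshold and unequal samples

For sample sizes $n_X,n_Y\ge1$, put $N=n_X+n_Y$ and define $\hat\Sigma$ by the same formula as before. The statistic of [1] is then

$$
\hat D_T^2=\frac{n_Xn_Y}N\,q_T(\hat\Sigma,\hat\mu_X-\hat\mu_Y).
$$

Let $\kappa=2\sqrt{n_Xn_Y}/N$ and $c=\kappa-N^{-1/2}$. This $c$ is positive because $N\kappa^2\ge2$, and it equals the earlier $c$ when $n_X=n_Y$.

**Theorem 5.** *Suppose that the $N$ observations are exchangeable. Let $\delta>0$ and $y=T+2\sqrt{T\delta}+2\delta$. If $y<Nc^2$, then for every kernel*

$$
\mathbb P\Big(\hat D_T^2>\frac{y}{c^2-y/N}\Big)\le e^{-\delta}.
$$

*Proof.* **Standardized labels.** Fix the pooled sample and define $\sigma$, $\psi_i$, $S$ and $v_t$ as in Section 3. Put $m=(n_X-n_Y)/N$, so that $\kappa^2=1-m^2$, and let $\tau_i=(\sigma_i-m)/\kappa$. Then $\sum_i\tau_i=0$ and $\sum_i\tau_i^2=N$. Set

$$
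u=\frac1N\sum_i\tau_i\psi_i=\frac\kappa2(\hat\mu_X-\hat\mu_Y).
$$

The average of the $\psi_j$ over the group containing $i$ is $\tau_iu$. Hence (1) and (2) hold with $\tau$ in place of $\sigma$. It therefore suffices to show that $R=c^2\sum_t\langle v_t,\tau\rangle^2$ satisfies $\mathbb P(R>y)\le e^{-\delta}$.

**Lemma 4 for $\tau$.** Take independent signs $\varepsilon_i$ of mean $m$, and let $B=\sum_i(\varepsilon_i-m)$. Flip a uniformly chosen set of $|B|/2$ of the entries that have the sign of $B$. The resulting vector $\sigma$ has $n_X$ plus signs.

By permutation symmetry, $\sigma$ is uniform among such vectors, and $\mathbb E[\varepsilon_i-m\mid\sigma]$ is a function of $\sigma_i$ alone, the same for all $i$. This function has mean zero, so it equals $\gamma\tau_i$ for a constant $\gamma$. Since $\mathbb EB^2=N\kappa^2$,

$$
\gamma=\frac{\mathbb E\langle\varepsilon,\tau\rangle}N=\frac1\kappa\Big(1-\frac{\mathbb E|B|}N-m^2\Big)\ge c.
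$$

Hoeffding's lemma states that $\mathbb Ee^{z\xi}\le e^{z^2/2}$ for a centered variable $\xi$ with values in an interval of length $2$. Applying it to each $\varepsilon_i-m$, after Jensen's inequality, gives $\mathbb Ee^{\langle w,\tau\rangle}\le e^{\|w\|^2/(2c^2)}$.

**The tail of $R$.** We use the standard Gaussian linearization, as in [12]. Let the $G_t$ be independent standard normal variables, independent of $\tau$. For $0\le\theta<1/2$, orthonormality of the $v_t$ gives

$$
\mathbb Ee^{\theta R}
=\mathbb E\exp\Big(c\sqrt{2\theta}\,\Big\langle\sum_tG_tv_t,\tau\Big\rangle\Big)
\le\mathbb E\exp\Big(\theta\sum_tG_t^2\Big)\le(1-2\theta)^{-T/2}.
$$

Choose $\theta$ so that $1-2\theta=T/y$, and put $h=\sqrt{\delta/T}$. Then $y/T=1+2h+2h^2\le e^{2h}$. By Markov's inequality,

$$
\mathbb P(R>y)\le(y/T)^{T/2}e^{-(y-T)/2}\le e^{Th}\,e^{-Th-Th^2}=e^{-\delta}.\qquad∎
$$

For balanced samples and fixed $T$ and $\delta$, this threshold tends to $T+2\sqrt{T\delta}+2\delta$ as $n\to\infty$. That is the Laurent–Massart bound [13] for a $\chi^2(T)$ variable, whereas $\mathcal Q$ tends to $2T\delta$.

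The bound also applies to small samples. For $n_X=n_Y=50$ and $T=5$, rejecting when $\hat D_T^2>31$ has level at most $0.05$, for every kernel and every distribution. By comparison, since $\Delta_T\le M/(2T)$, condition (SP1) alone requires $n>576\,T^2=14400$.
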